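\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cd}{\text{\it cd}\:}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf Circular sets of prime numbers:\\ a short proof of cohomological dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{11cm}
\footnotesize {\it Abstract:} Let $p$ be an odd prime and $S$ a finite set of primes $q\equiv 1 \bmod p$. A theorem of A.~Schmidt says that $G_S(\Q)(p)$ has cohomological dimension~$2$ if the linking diagram of $S$ contains a non-singular circuit which can be reached from every vertex. We deduce this from Koch's presentation by a triangular change of basis in a ring of non-commutative power series. The proof uses neither \'etale cohomology nor the theory of mild groups.
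\end{minipage}
\end{center}

\section{Introduction}

For an odd prime $p$ and a finite set $S$ of primes, let $G_S(p)$ be the Galois group over $\Q$ of the largest pro-$p$-extension unramified outside $S$. We consider the tame case $p\notin S$. Here Koch \cite{Ko} gave a presentation of $G_S(p)$ whose relations are known to second order. Their quadratic terms are recorded in a labelled directed graph on $S$, the linking diagram.

\medskip
Labute \cite{La} proved that $\cd G_S(p)=2$ if this diagram is a non-singular circuit. He showed by Lie algebra methods that the initial forms of the relations are `strongly free', and that groups with such relations, called mild, have cohomological dimension~$2$. Schmidt \cite{Sc} extended the result to sets $S$ in which every prime is joined by a directed path to a non-singular circuit. Starting from Labute's theorem, he compares group cohomology with \'etale cohomology by means of arithmetic duality, and then adds one prime at a time, using excision and the Hochschild--Serre spectral sequence.

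\medskip
The group-theoretic half of this proof has since been simplified. Forr\'e \cite{Fo} replaced Lie algebras by associative algebras, where Anick's criterion \cite{An1} detects strong freeness from leading monomials. G\"artner \cite{Ga} and Efrat \cite{Ef} obtained further criteria from suitable orders on monomials, and Efrat recovers Labute's circuit criterion in this way. Feuerpfeil, Hamza and Lim \cite{FHL} use weights and bipartite graphs to reach cohomological dimension~$2$ by adding two well-chosen primes to a given set. These arguments first establish strong freeness in a graded algebra and then need a separate theorem to return to the group.

\medskip
This note gives a direct proof of Schmidt's theorem, Labute's case included. There are two simplifications. First, we write down a basis of the ideal of relations in the power series ring itself, and a free resolution can be read off from it. This replaces both Anick's criterion and the passage from the graded algebra to the group. Secondly, we choose one order on monomials which deals with all primes of $S$ at once. This replaces the arithmetic induction. The only input from number theory is Koch's presentation, which holds whatever the linking diagram is.

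\section{Statement of results}

Throughout, $p$ is an odd prime, $S$ is a finite set of primes $q\equiv 1\bmod p$, and $d=\#S$. The linking diagram $\Gamma(S)(p)$ and non-singular circuits are defined in section~\ref{final}. Our aim is the following result (\cite{Sc}, Theorem~2.1).

\begin{theorem}[Schmidt]\label{main}
Suppose that $S$ has a subset $T$ such that
\begin{enumerate}
\item[\rm (i)] the diagram $\Gamma(T)(p)$ is a non-singular circuit, and
\item[\rm (ii)] from every prime of $S\setminus T$, some directed path in $\Gamma(S)(p)$ leads to $T$.
\end{enumerate}
Then $\cd G_S(p)=2$.
\end{theorem}

The proof also describes the completed group algebra $\Lambda=\F_p[[G_S(p)]]$. Let $\mathfrak a$ be its augmentation ideal.

\begin{theorem}\label{more}
Under the hypotheses of Theorem~\ref{main}, there is an exact sequence of $\Lambda$-modules
\[
0\to\Lambda^d\to\Lambda^d\to\Lambda\to\F_p\to 0,
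\]
and $\sum_{k\ge0}\dim({\mathfrak a}^k/{\mathfrak a}^{k+1})\,t^k=(1-dt+dt^2)^{-1}$. Moreover, $G_S(p)$ is mild with respect to the Zassenhaus filtration.
\end{theorem}

\noindent
{\it Remarks.} 1. Mildness is a by-product and plays no role in the proof of Theorem~\ref{main}.

\smallskip\noindent
2. Theorems 2.2, 2.3 and 5.1 of \cite{Sc} draw arithmetic consequences from the assumption $\cd G_S(p)=2$. They are neither used nor reproved here.

\section{A free resolution}

Let $A=\F_p\langle\!\langle X_1,\dots,X_d\rangle\!\rangle$ be the compact ring of power series in non-commuting letters $X_1,\dots,X_d$. Its maximal ideal is
\[
\m=AX_1\oplus\dots\oplus AX_d .
\]
Monomials, including $1$, are called {\em words}. A total order on words is {\em admissible} if shorter words precede longer ones and if $w<w'$ implies $uwv<uw'v$ for all words $u,v$. The {\em leading word} of a non-zero $f\in A$ is the smallest word occurring in $f$. If it is $w$, then the leading word of $ufv$ is $uwv$.

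Suppose that for each word $w$ we are given an element $b_w\in A$ with leading word $w$. Then the $b_w$ form a {\em topological basis}: every element of $A$ is uniquely a convergent series $\sum_w c_wb_w$ with $c_w\in\F_p$. Indeed, the linear equations for the $c_w$ are triangular with non-zero diagonal, and each word has only finitely many predecessors.

\begin{proposition}\label{res}
Fix an admissible order and colour each letter black or white. Let $g_1,\dots,g_e\in A$ have pairwise distinct leading words $w_1,\dots,w_e$, each consisting of a black letter followed by a white letter. Let $I$ be the closed two-sided ideal generated by the $g_i$, and put $\Lambda=A/I$. Then there is an exact sequence of left $\Lambda$-modules
\[
0\to\Lambda^e\to\Lambda^d\to\Lambda\to\F_p\to 0,
\]
in which the maps between free modules have matrices with entries in $\m/I$.
\end{proposition}

\begin{proof}
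Call a word {\em reduced} if no two consecutive letters of it form one of the $w_i$. Cutting a non-reduced word at the leftmost such pair, we write it as $uw_iv$ with $u$ reduced. This expression is unique. For if $u$ is reduced, a pair $w_j$ further to the left in $uw_iv$ would have to end with the first letter of $w_i$, which is black. Hence each word is the leading word of exactly one of the elements
\begin{equation}\label{basis}
u,\qquad ug_iv \qquad (u \text{ reduced},\ 1\le i\le e,\ v \text{ any word}),
\end{equation}
and these form a topological basis of $A$. Thus $A=N\oplus J$, where $N$ is the closed span of the $u$ and $J$ is the closed span of the $ug_iv$.

By construction, $J$ is a closed right ideal with $Ng_i\subset J\subset I$. Therefore
\[
Ag_i=Ng_i+Jg_i\subset J
\]
for all $i$. It follows that $J=I$, and so $N\to\Lambda$ is bijective.

Now $I\m=IX_1\oplus\dots\oplus IX_d$ is the closed span of the $ug_iv$ with $v\neq1$. Hence every element of $I$ is congruent modulo $I\m$ to $\sum_i a_ig_i$ for unique $a_1,\dots,a_e\in N$. In other words, the left $\Lambda$-module $I/I\m$ is free on $g_1,\dots,g_e$. The module $\m/I\m=\bigoplus_j AX_j/IX_j$ is free on $X_1,\dots,X_d$. So
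\[
0\to I/I\m\to\m/I\m\to A/I\to A/\m\to0
\]
is the required sequence. The assertion on the matrices holds because $g_i\in\m^2$ and $X_j\in\m$.
\end{proof}

\noindent
{\it Remark.} The colouring ensures that the $w_i$ are combinatorially free in the sense of Anick \cite{An1}, and it is known that such leading words give cohomological dimension~$2$; see \cite{La}, \cite{Fo}. The last exact sequence is standard (cf.\ \cite{Ga}, \S2). Cutting a word at its first forbidden factor is familiar from the Schreier technique \cite{Le} and from Anick's resolution \cite{An2}. The point here is that \eqref{basis} is a basis of $A$ whatever the higher terms of the $g_i$ are, so that nothing has to be lifted from a graded algebra.

\section{Proof of Theorems~\ref{main} and \ref{more}}\label{final}

We use Labute's terminology \cite{La}. Write $S=\{q_1,\dots,q_d\}$ and choose a primitive root $\gamma_j$ modulo each $q_j$. For $i\ne j$, the {\em linking number} $\ell_{ij}\in\F_p$ is the class of any integer $c$ with $q_i\equiv\gamma_j^{-c}\bmod q_j$. We put $\ell_{ii}=0$. The {\em linking diagram} $\Gamma(S)(p)$ has vertex set $S$ and an edge from $q_i$ to $q_j$, labelled $\ell_{ij}$, whenever $\ell_{ij}\neq0$, that is, whenever $q_i$ is not a $p$-th power modulo $q_j$.

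\begin{definition}\label{circ}\rm
For $T\subset S$, the diagram $\Gamma(T)(p)$ is a {\em non-singular circuit} if the primes can be numbered so that $T=\{q_1,\dots,q_n\}$ and
\begin{enumerate}
\item[(a)] $\ell_{12},\ \ell_{23},\ \dots,\ \ell_{n-1,n},\ \ell_{n1}$ are non-zero;
\item[(b)] $\ell_{ij}=0$ for all odd $i,j\le n$;
\item[(c)] $\ell_{12}\ell_{23}\cdots\ell_{n-1,n}\ell_{n1}\neq\ell_{21}\ell_{32}\cdots\ell_{n,n-1}\ell_{1n}$.
\end{enumerate}
\end{definition}

\noindent
Since $\ell_{n1}\ne0$, condition (b) forces $n$ to be even.

\medskip
We quote three classical facts. Let $F$ be the free pro-$p$-group on $x_1,\dots,x_d$.

\begin{enumerate}
\item[(K)] (\cite{Ko}, \S11.4.) The group $G_S(p)$ is the quotient of $F$ by $d$ relations
\[
r_i=x_i^{q_i-1}\cdot x_iy_ix_i^{-1}y_i^{-1},\qquad y_i\equiv\prod_{j}x_j^{\ell_{ij}}\bmod F^p[F,F].
\]
\item[(M)] (\cite{Ko}, Chapter 7.) The substitution $x_i=1+X_i$ identifies $\F_p[[F]]$ with $A$. If $G$ is the quotient of $F$ by relations $r_i$, then $\F_p[[G]]$ is the quotient of $A$ by the closed two-sided ideal generated by the $r_i-1$.
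\item[(H)] (\cite{NSW}, V, \S2 and III, \S3.) Let $G$ be a pro-$p$-group and $P_\bullet\to\F_p$ a resolution by free $\F_p[[G]]$-modules of finite rank. Then $H^*(G,\F_p)$ is the cohomology of $\mathrm{Hom}_{\F_p[[G]]}(P_\bullet,\F_p)$. Moreover, $\cd G\le k$ if and only if $H^{k+1}(G,\F_p)=0$.
\end{enumerate}

Put $f_i=r_i-1\in A$. As $p\ge3$, we have $x_i^{q_i-1}=(1+X_i^p)^{(q_i-1)/p}\equiv1\bmod\m^3$. Also $y_i\equiv1+\sum_j\ell_{ij}X_j\bmod\m^2$. The identity $xyx^{-1}y^{-1}=1+(xy-yx)x^{-1}y^{-1}$ therefore gives
\begin{equation}\label{quad}
f_i\equiv\sum_j\ell_{ij}(X_iX_j-X_jX_i)\bmod\m^3 .
\end{equation}

\medskip
Assume from now on the hypotheses of Theorem~\ref{main}. Number $T=\{q_1,\dots,q_n\}$ as in Definition~\ref{circ}, and list the remaining primes $q_{n+1},\dots,q_d$ by increasing length of a shortest directed path to $T$. Then for each $i>n$ there is a $j<i$ with $\ell_{ij}\neq0$. Give the letter $X_i$ the {\em weight}
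\[
\omega_i=\begin{cases}
0&\text{if $i\le n$ is odd},\\
1&\text{if $i\le n$ is even},\\
2^i&\text{if $i>n$}.
\end{cases}
\]
The weight of a word is the sum of the weights of its letters. For $i>n$, let $\pi(i)$ be an index of least weight among the $j$ with $\ell_{ij}\ne0$. Then $\pi(i)<i$.

Colour the letters of weight $0$ black and those of weight $1$ white. For $i=n+1,\dots,d$ in turn, give $X_i$ the colour opposite to that of $X_{\pi(i)}$. Note that letters of equal weight have equal colour.

Finally, order the letters so that the black ones precede the white ones. Compare words first by length, then by weight (lighter words first), and then lexicographically from the left. This order is admissible.

\begin{lemma}\label{lead}
Let $c_1,\dots,c_d\in\F_p$ be not all zero. Then $f=\sum_ic_if_i$ is non-zero, and its leading word consists of a black letter followed by a white letter.
\end{lemma}

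\begin{proof}
By \eqref{quad}, $f$ lies in $\m^2$, and the coefficient of $X_iX_j$ in $f$ is
\[
a_{ij}=c_i\ell_{ij}-c_j\ell_{ji}=-a_{ji}.
\]
It suffices to show that some word of length two occurs in $f$, and that each of the lightest such words has one letter of either colour. For $X_iX_j$ and $X_jX_i$ occur together, and the one beginning with the black letter is the smaller. Let $s$ be the least index with $c_s\ne0$.

\smallskip
{\it Case $s\le n$.} Read the indices $1,\dots,n$ cyclically, and suppose that $a_{i,i+1}=0$ for all of them, that is,
\[
c_i\ell_{i,i+1}=c_{i+1}\ell_{i+1,i}.
\]
By (a), $c_i\ne0$ implies $c_{i+1}\neq0$, so $c_1,\dots,c_n$ are all non-zero. Multiplying the $n$ equations and cancelling $c_1\cdots c_n$, we contradict (c). Hence some $X_iX_{i+1}$ occurs in $f$, and this word has weight~$1$. By (b), no word of length two and weight $0$ occurs. So the lightest words of length two have weight $1$, and they have one letter of either colour.

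\smallskip
{\it Case $s>n$.} We have $a_{ij}=0$ for $i,j<s$, and $a_{sj}=c_s\ell_{sj}$ for $j\le s$. In particular, $X_sX_{\pi(s)}$ occurs in $f$. Its weight is less than $2^{s+1}$, so it is lighter than any word containing a letter of index greater than $s$. The lightest words of length two in $f$ therefore consist of $X_s$ and a letter $X_j$ with $\ell_{sj}\ne0$ and $\omega_j=\omega_{\pi(s)}$. Such a letter has the colour of $X_{\pi(s)}$, which is opposite to that of $X_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lead}, the quadratic parts of $f_1,\dots,f_d$ are linearly independent. Bring their coefficient matrix to row echelon form, the columns being arranged by the order on words. This gives a basis $g_1,\dots,g_d$ of $\F_pf_1+\dots+\F_pf_d$ with pairwise distinct leading words. By the lemma again, Proposition~\ref{res} applies to the $g_i$. They generate the same closed ideal $I$ as the $f_i$, so $\Lambda=A/I=\F_p[[G_S(p)]]$ by (K) and (M). We obtain a free resolution
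\[
0\to\Lambda^d\to\Lambda^d\to\Lambda\to\F_p\to0
\]
whose differentials become zero under $\mathrm{Hom}_\Lambda(-,\F_p)$. By (H),
\[
H^2(G_S(p),\F_p)\cong\F_p^d\ne0,\qquad H^3(G_S(p),\F_p)=0,
\]
and hence $\cd G_S(p)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{more}]
The resolution has just been constructed. By triangularity, $\m^k$ is the closed span of those elements \eqref{basis} whose leading words have length at least~$k$. Hence the reduced words of length $k$ form a basis of ${\mathfrak a}^k/{\mathfrak a}^{k+1}$. Let $P(t)$ be the series which counts reduced words by length. The unique factorization $uw_iv$ of the other words gives
\[
\frac1{1-dt}=P(t)+P(t)\,\frac{dt^2}{1-dt},
\]
that is, $P(t)=(1-dt+dt^2)^{-1}$.

The quadratic parts of the $g_i$ have the same leading words as the $g_i$, so the same argument applies to them. Thus the quotient of $\F_p\langle X_1,\dots,X_d\rangle$ by the quadratic parts of the $f_i$ also has Hilbert series $(1-dt+dt^2)^{-1}$. By definition (\cite{Ga}, \S2), this says that the presentation (K) is strongly free for the Zassenhaus filtration, and so $G_S(p)$ is mild.
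\end{proof}

\noindent
{\it Example.} Take $p=3$ and $(q_1,\dots,q_5)=(61,19,163,7,13)$, the set considered in \cite{Sc}, \S2. The first four primes form a non-singular circuit, and the edges leaving $13$ end at $61$ and $19$. So $\pi(5)=1$, the letters $X_1,X_3$ are black, and $X_2,X_4,X_5$ are white. The five leading words are
\[
X_1X_2,\quad X_1X_4,\quad X_3X_2,\quad X_3X_4,\quad X_1X_5,
\]
and the words which avoid them form a topological basis of $\F_3[[G_S(3)]]$.

\end{document}
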